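\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Non-Gaussian random data for the cubic wave equation]{Transport of non-Gaussian random Fourier series by the cubic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the defocusing cubic wave equation on $\T^d$, $d\le3$, transports the law of a random Fourier series with independent coefficients and power-type weights. For Gaussian coefficients this law is known to be quasi-invariant. We prove that for $d=2,3$ the Gaussian law is the only one with this property. For any other centered law of finite variance, and at every positive regularity, the law at each time $t\neq0$ is singular both to the initial law and to the law of the linear solution. This answers, for such weights, a question of Tzvetkov on the measures of Burq and Tzvetkov. For smoother data, singularity to the initial law needs only a moment of some positive order. The circle behaves differently. There, for smooth data, a Gaussian scale mixture $X$ gives a quasi-invariant law if and only if $\E|X|+\E|X|^{-1}<\infty$. In particular, isotropic $\alpha$-stable coefficients do so exactly when $\alpha>1$.
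\end{abstract}
\maketitle

\section{Introduction}
In this paper, we follow the law of a non-Gaussian random Fourier series along the flow of the defocusing cubic wave equation
\begin{equation}\label{nlw}
\begin{cases}
\partial_t^2u+(m-\Delta)u+u^3=0\\
(u(0),\partial_tu(0))=(u_0,u_1)
\end{cases}
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, where $d\in\{1,2,3\}$, $m\in\{0,1\}$ and $u$ is real. We decide whether the law at time $t$ is singular to the initial law or equivalent to it. In the second case the initial law is called quasi-invariant. There are two reasons to consider this problem.

First, the Cauchy theory for random data does not need Gaussian coefficients, but the known results on the transported law do. Burq and Tzvetkov \cite{BT} constructed a global flow for \eqref{nlw} on $\T^3$ for a large class of measures. These are obtained by multiplying the Fourier coefficients of a pair in $L^2\times H^{-1}$ by independent copies of a centered sub-Gaussian variable. Tzvetkov \cite[Chapter 4]{Tz17} asked what can be said about the transport of these measures. For Gaussian coefficients, quasi-invariance was proved for $d=1$ in \cite{Tz15,Tz17}, for $d=2$ by Oh and Tzvetkov \cite{OT}, and for $d=3$ by Gunaratnam, Oh, Tzvetkov and Weber \cite{GOTW}. The range of regularities was enlarged in \cite{STX} and \cite[Remark 1.2]{FT}. To our knowledge, the non-Gaussian case has remained open. We show that for $d=2,3$ and power-type weights the answer is the opposite one for every non-Gaussian law.

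Second, many heavy-tailed laws, such as the symmetric stable laws, become Gaussian after conditioning on a random variance. One may hope that Gaussian results pass to them by this conditioning, as renormalization does for subordinate noises in the work of Nagoji \cite{Nag}. We find that this hope is justified on the circle, under a sharp moment condition, and that it fails in higher dimensions.

Singularity of transported \emph{Gaussian} measures is known for dispersionless models \cite{OST,STX}, for the Szeg\H{o} equation \cite{CT}, and more recently for some Schr\"odinger and Navier--Stokes equations \cite{Coe,NT}. The closest of these works to ours is that of Coe and Tolomeo \cite{CT}, who also combine a paralinear description of the flow with a high-frequency statistic that separates the two measures. In our setting the Gaussian measure is quasi-invariant, so the statistic has to detect the shape of the law of the coefficients.

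\subsection{Strategy and main result}
Let $\lambda_n=(m+|n|^2)^{1/2}$ for $n\neq0$, and $\lambda_0=1$. We describe a solution by the complex amplitudes
\[a_n(t)=\hat u(t,n)+i\lambda_n^{-1}\partial_t\hat u(t,n),\qquad\text{so that}\qquad \hat u(t,n)=\tfrac12\big(a_n(t)+\overline{a_{-n}(t)}\big).\]
With $b_n(t)=e^{it\lambda_n}a_n(t)$ and $F(u)=u^3-(1-m)\hat u(0)$, the mild form of \eqref{nlw} is
\begin{equation}\label{duh}
b_n(t)=a_n(0)-\frac{i}{\lambda_n}\int_0^te^{i\tau\lambda_n}\widehat{F(u)}(\tau,n)\,d\tau .
\end{equation}
Throughout the paper we fix $s>d/2$ and weights $c_n=c_{-n}>0$ such that
\begin{equation}\label{weights}
c_n\simeq\jb{n}^{-s},\qquad \lim_{|n|\to\infty}c_{n+l}/c_n=1\quad\text{for every }l\in\Z^d.
\end{equation}
The initial data are $a_n(0)=c_nX_n$ with complex random variables $X_n$, and we put
\[Y_n(t)=b_n(t)/c_n .\]
Let $\mu$ and $\mu_t$ be the laws of $a(0)$ and $a(t)$ on $\C^{\Z^d}$. Let $\mu_t^{\rm lin}$ be the law at time $t$ for the linear equation, for which $Y_n(t)=X_n$ when $n\ne0$.

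We first explain the mechanism informally. A high frequency sees the rest of the solution as a potential $3u^2$. With $\omega_n=n/|n|$, this gives
\begin{equation}\label{heur}
Y_n(t)\approx X_n-\frac{i}{|n|}\sum_lM_l(t,\omega_n)X_{n-l},\qquad M_l(t,\omega)=\frac32\int_0^t\widehat{u^2}(\tau,l)\,e^{i\tau l\cdot\omega}d\tau .
\end{equation}
Since $M_{-l}=\overline{M_l}$, neighboring modes are mixed by a unitary rotation through an angle of order $1/|n|$. Independent Gaussian variables do not notice such a rotation, but all other laws do. The effect accumulates when $\sum|n|^{-2}=\infty$, that is, when $d\ge2$. In these dimensions the coefficients $M_l$, $l\ne0$, cannot all vanish, because they form the light ray transform of $u^2$. When $d=1$, the angles are square summable, and only exceptionally large or small coefficients can cause singularity.

We now state our results. Let $g$ be a standard complex Gaussian variable. We call a law \emph{circular Gaussian} if it is the law of $\beta g$ for a constant $\beta\ge0$. Let $\Z^d_+$ be the set of $n\ne0$ whose first nonzero coordinate is positive. In each theorem the solution is almost surely global, by Lemma \ref{env} or Proposition \ref{global}.

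\begin{thm}\label{A}
Let $d\in\{2,3\}$ and $s>d/2$. Assume that $X_0$ and the pairs $(X_n,X_{-n})$, $n\in\Z^d_+$, are independent, and that the pairs are identically distributed, centered and square integrable. If the common law of $X_n$, $n\in\Z_+^d$, is not circular Gaussian, then
\[\mu_t\perp\mu\quad\text{and}\quad\mu_t\perp\mu_t^{\rm lin}\qquad\text{for every }t\neq0.\]
Moreover, there is a Borel set $\Sigma\subset\C^{\Z^d}$ such that, almost surely, $(X_n)\in\Sigma$ and $Y(t)\notin\Sigma$ for all $t\neq0$.
\end{thm}

\begin{rem}
The condition $s>d/2$ says exactly that the data lie in $L^2\times H^{-1}$. The measures of \cite{BT} with weights \eqref{weights} are given, up to the zero mode, by
\[u_0=\sum_{n\in\Z^d_+}c_n(\xi_{n,1}\cos n\cdot x+\xi_{n,2}\sin n\cdot x),\qquad u_1=\sum_{n\in\Z^d_+}\lambda_nc_n(\xi_{n,3}\cos n\cdot x+\xi_{n,4}\sin n\cdot x)\]
with i.i.d.\ real $\xi_{n,j}$. Here $2X_n=\xi_{n,1}+\xi_{n,4}+i(\xi_{n,3}-\xi_{n,2})$. By Cram\'er's decomposition theorem, Theorem \ref{A} applies whenever $\xi_{n,j}$ is centered, square integrable and not Gaussian.
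\end{rem}

For smoother data, neither centering nor a finite variance is needed.

\begin{thm}\label{B}
Let $d\in\{2,3\}$ and let $X_n$, $n\in\Z^d$, be independent copies of $X$. Assume that $\E|X|^\alpha<\infty$ for some $\alpha\in(0,2]$ and that $s>d+2d/\alpha$. If $X$ is not circular Gaussian, then $\mu_t\perp\mu$ for every $t\neq0$.
\end{thm}

\begin{rem}
The Gaussian exception is real. Let $m=0$ and $c_n=\jb n^{-s}$, and let the $X_n$ be independent and circular Gaussian with the normalization of \cite{STX}. By Kakutani's theorem, $\mu$ is then equivalent to the measure of index $s-1$ in that paper, which is quasi-invariant for $s>7/2$.
\end{rem}

On the circle, there are many non-Gaussian quasi-invariant laws.

\begin{thm}\label{C}
Let $d=1$ and let $X_n$, $n\in\Z$, be independent copies of $X=\sqrt S g$, where $S>0$ is independent of $g$. Assume that $\E|X|^\alpha<\infty$ for some $\alpha\in(0,1]$ and that $s>1+2/\alpha$.
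\begin{enumerate}
\item If $\E|X|+\E|X|^{-1}<\infty$, then $\mu_t$ is equivalent to $\mu$ for every $t$.
\item Otherwise, $\mu_t\perp\mu$ for every $t\neq0$.
\end{enumerate}
\end{thm}

\begin{rem}
An isotropic stable variable of index $\alpha_0\in(0,2)$ is obtained when $S$ is positive and $\alpha_0/2$-stable. Such an $S$ has all negative moments. So, for large $s$, the law is quasi-invariant on $\T$ exactly when $\alpha_0>1$. It is never quasi-invariant on $\T^2$ or $\T^3$.
\end{rem}

\begin{rem}
The class of \cite{BT} also contains measures with irregular weights, which violate \eqref{weights}. We do not treat them. We have not optimized the lower bounds on $s$ in Theorems \ref{B} and \ref{C}.
\end{rem}

Section 2 collects the function spaces and probabilistic facts that we use. In Section 3 we turn \eqref{heur} into an estimate. Sections 4, 5 and 6 prove Theorems \ref{A}, \ref{B} and \ref{C}, respectively. The appendix constructs the solutions of Theorem \ref{A}.

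\subsection{Notations}
\begin{enumerate}
\item $\jb n=(1+|n|^2)^{1/2}$, $\hat f(n)=(2\pi)^{-d}\int_{\T^d}f(x)e^{-in\cdot x}dx$, and $\Lambda$ is the multiplier with symbol $\lambda_n$. We identify a distribution with its sequence of Fourier coefficients.
\item $\Omega=\{\omega\in\mathbb S^{d-1};\ \omega\cdot e_1>0\}$, and $d\omega$ is the surface measure.
\item Derivatives of functions on $\C$ are taken in the real sense.
\item $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. In pathwise estimates, $C$ may depend on the sample and on $t$.
\end{enumerate}

\section{Preliminary}

\subsection{Function spaces}
For dyadic $N\ge1$, let $I_N=\{n;\ N\le\jb n<2N\}$. We use two types of pairs $(\A,\B)$. In both, $\|f\|_\B=\sup_N[f]_N$.

\emph{Type I.} For $\sigma>0$, let $\A=C(\T^d)$ and $[f]_N=N^\sigma\big(\sum_{n\in I_N}|f_n|^2\big)^{1/2}$. Thus $\B=B^\sigma_{2,\infty}(\T^d)$.

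\emph{Type II.} Let $\gamma>0$. Let $w$ be an even weight, bounded below by a multiple of a negative power of $\jb n$, such that
\begin{equation}\label{adm}
w_{n-l}\lesssim\jb l^\gamma w_n\qquad\text{whenever }|l|\le|n-l|.
\end{equation}
Let $\|f\|_\A=\sum_n\jb n^\gamma|f_n|$ and $[f]_N=\max_{n\in I_N}|f_n|/w_n$.

In both cases $\A$ is an algebra, and the shifts and the reflection of sequences are bounded on $\B$. We write $f_{(J)}$ for the $J$th Fej\'er mean of $f$. It is a trigonometric polynomial, $\|f_{(J)}\|_\A\le\|f\|_\A$, and $f_{(J)}\to f$ in $\A$ if $f\in\A$. Both $f_{(J)}$ and $f-f_{(J)}$ have $\B$-norm at most $\|f\|_\B$.

\begin{lemm}[Product estimate]\label{tame}
For both types, $\|fh\|_\B\lesssim\|f\|_\A\|h\|_\B+\|f\|_\B\|h\|_\A$.
\end{lemm}
\begin{proof}
For type I, see \cite[Corollary 2.86]{BCD}. For type II, apply \eqref{adm} to
\[|(fh)_n|\le\sum_{|l|\le|n-l|}\big(|f_l||h_{n-l}|+|h_l||f_{n-l}|\big).\qedhere\]
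\end{proof}

\subsection{Probabilistic tools}
We will use the following standard criterion. Let $U,V$ be random sequences and let $E_1,E_2,\dots$ be events whose union has probability one. Suppose that for every $i$ and $\varepsilon>0$ there is a Borel set $D$ with
\begin{equation}\label{crit}
\PP(U\in D)\le\varepsilon,\qquad\PP(E_i\cap\{V\notin D\})\le\varepsilon .
\end{equation}
Then the laws of $U$ and $V$ are mutually singular.

Put $N_j=2^{j^2}$.

\begin{lemm}\label{lln}
Let $d\ge2$ and $\chi\in C_c(\Omega)$. Let $\xi_n$ be square integrable random variables. Assume that, for $\omega_n\in\operatorname{supp}\chi$ and large $|n|$, they have the law of a fixed variable $\xi$ and a finite range of dependence. Then, almost surely, for all $\psi\in C(\mathbb S^{d-1})$,
\[\frac1{\log N_j}\sum_{0<|n|\le N_j}\frac{\chi(\omega_n)\psi(\omega_n)}{|n|^{d}}\,\xi_n\longrightarrow\E[\xi]\int\chi\psi\,d\omega .\]
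If $\E\xi=0$, then also $(\log N_j)^{-1}\sum_{0<|n|\le N_j}\chi(\omega_n)|n|^{1-d}\xi_n\to0$ almost surely.
\end{lemm}
\begin{proof}
Fix $\psi$. The expectations converge to the stated limits by comparison with integrals. Since $\sum_{0<|n|\le N}|n|^{2-2d}\lesssim\log N$ for $d\ge2$, both expressions have variance $O(1/\log N_j)=O(j^{-2})$. This gives almost sure convergence. To treat all $\psi$ at once, use a countable dense set and the first statement for $|\chi|$ and $|\xi_n|$.
\end{proof}

The second part of the next lemma is a form of Stein's characterization of the Gaussian law.

\begin{lemm}\label{stein}
Let $X$ be a complex random variable.
\begin{enumerate}
\item If its law is not rotation invariant, there are $\nu\in\Z\setminus\{0\}$ and $f\in C_c^\infty(\C)$ with $f(e^{i\phi}x)=e^{i\nu\phi}f(x)$ and $\E f(X)\neq0$.
\item Suppose that its law is rotation invariant and not circular Gaussian. For $\beta>0$, put
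\[A(\beta)=\E\big[(1-\beta|X|^2)e^{-\beta|X|^2}\big],\qquad B(\beta)=\E\big[|X|^2e^{-\beta|X|^2}\big].\]
Then $A(\beta)B(\beta')\neq A(\beta')B(\beta)$ for some $\beta,\beta'>0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) For some $h\in C_c^\infty(\C)$, the function $\phi\mapsto\E h(e^{i\phi}X)$ is not constant. So it has a nonzero Fourier coefficient of some index $\nu\ne0$. Take $f(x)=\int_0^{2\pi}e^{-i\nu\phi}h(e^{i\phi}x)d\phi$.

(2) Since $X$ is not almost surely zero, $B>0$. If the claim fails, then $A=cB$ for a constant $c$. For $\varphi(\beta)=\E e^{-\beta|X|^2}$, this reads $((\beta+c)\varphi)'=0$. Hence $(\beta+c)\varphi(\beta)=c$, and $c>0$ because $0<\varphi<1$. So $|X|^2$ is exponential and $X$ is circular Gaussian, a contradiction.
\end{proof}

Finally, we recall Kusuoka's version of Ramer's theorem \cite{Ram}.

\begin{thm}[{\cite[Theorem 6.4]{Kus}; see also \cite[Chapter 3]{UZ}}]\label{kus}
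Let $(W,H,\mathfrak g)$ be an abstract Wiener space and let $K:W\to H$ be Borel. Assume that, for every $a\in W$, the map $h\mapsto K(a+h)$ is Fr\'echet differentiable from $H$ to $H$, with a derivative which is Hilbert--Schmidt and continuous in the Hilbert--Schmidt norm. If $I+K$ is a bijection of $W$ and $I_H+DK(a)$ is invertible for every $a$, then $(I+K)_*\mathfrak g$ is equivalent to $\mathfrak g$.
\end{thm}

\section{High-frequency expansion}

\subsection{The deterministic estimate}
Let $M_l^J$ be defined as $M_l$ in \eqref{heur}, with $u_{(J)}$ in place of $u$. For each $J$, only finitely many $M_l^J$ are nonzero, and they are smooth in $\omega$. We define the remainder $r^J=r^J(t)$ by
\begin{equation}\label{exp}
Y_n(t)=X_n-\frac{i}{|n|}\sum_lM^J_l(t,\omega_n)X_{n-l}+r_n^J,\qquad n\neq0,
\end{equation}
and $r_0^J=0$. The next result is a soft version of Bony's paralinearization \cite{Bony}.

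\begin{prop}\label{para}
Let $u\in C(\R;L^2)$ solve \eqref{duh} with $a(0)\in\B$. Assume that $u\in L^2_{\rm loc}(\R;\A)$ if the pair is of type I, and that $u\in C(\R;\A)$ if it is of type II. Then, for every $t$,
\begin{gather}
\sup_{|\tau|\le|t|}\|\Lambda(b(\tau)-a(0))\|_\B<\infty,\label{gain}\\
\lim_{J\to\infty}\limsup_{N\to\infty}N\,[(c_nr^J_n)_n]_N=0.\label{rem}
\end{gather}
Moreover, $M_l^J(t,\omega)\to M_l(t,\omega)$ uniformly in $l$ and $\omega$.
\end{prop}
\begin{proof}
All time norms are taken on $[-|t|,|t|]$. The last claim holds because $u_{(J)}\to u$ in $L^2_\tau C_x$ by dominated convergence.

\emph{Step 1: proof of \eqref{gain}.} For type I we have $F(u)\in L^1L^2$, so \eqref{duh} gives $u\in L^\infty B^{\sigma\wedge1}_{2,\infty}$. If $u\in L^\infty B^{\sigma'}_{2,\infty}$ with $\sigma'>0$, then $F(u)\in L^1B^{\sigma'}_{2,\infty}$ by Lemma \ref{tame}. Hence $u\in L^\infty B^{\sigma\wedge(\sigma'+1)}_{2,\infty}$. After finitely many steps, $u\in L^\infty\B$.

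For type II we argue in the same way with the weights $w_n\vee\jb n^{-\gamma-j}$, $j\ge0$, which satisfy \eqref{adm}. The assumption $u\in C(\R;\A)$ gives the bound for $j=0$, each step raises $j$ by one, and for large $j$ the weight is comparable to $w$.

In both cases $F(u)\in L^1\B$, and \eqref{gain} follows from \eqref{duh}.

\emph{Step 2: linearization.} With $v=u-u_{(J)}$, we have
\[u^3=3u_{(J)}^2u-2u_{(J)}^3+\big(3u_{(J)}v^2+v^3\big).\]
By Lemma \ref{tame}, uniformly in $J$,
\[\|3u_{(J)}v^2+v^3\|_\B\lesssim\|u\|_\A\|v\|_\A\|u\|_\B .\]
The time integral $\varepsilon_J$ of the right-hand side tends to zero as $J\to\infty$. So the contribution of this term to $b(t)-a(0)$ satisfies $N[\,\cdot\,]_N\lesssim\varepsilon_J$. The terms $u_{(J)}^3$ and $(1-m)\hat u(0)$ have bounded spectrum and contribute nothing for large $N$.

\emph{Step 3: the main term.} Fix $J$. By \eqref{gain},
\[\hat u(\tau,n)=\tfrac12\big(e^{-i\tau\lambda_n}a_n(0)+e^{i\tau\lambda_n}\overline{a_{-n}(0)}\big)+\lambda_n^{-1}h_n(\tau),\]
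with $h(\tau)$ bounded in $\B$. We insert this into the last factor of $3u_{(J)}^2u$. The contribution of $h$ satisfies $N[\,\cdot\,]_N=O(1/N)$. What remains is the finite sum
\[-\frac{3i}{2\lambda_n}\sum_l\int_0^t\widehat{u_{(J)}^2}(\tau,l)\Big(e^{i\tau(\lambda_n-\lambda_{n-l})}a_{n-l}(0)+e^{i\tau(\lambda_n+\lambda_{n-l})}\overline{a_{l-n}(0)}\Big)d\tau .\]
As $|n|\to\infty$, the coefficient of $\overline{a_{l-n}(0)}$ is $o(1/|n|)$ by the Riemann--Lebesgue lemma. Since $\lambda_n-\lambda_{n-l}=l\cdot\omega_n+O(1/|n|)$, the coefficient of $a_{n-l}(0)$ is $-i|n|^{-1}M^J_l(t,\omega_n)+o(1/|n|)$. Finally, $c_nX_{n-l}=(1+o(1))a_{n-l}(0)$ by \eqref{weights}. Shifts and reflections of $a(0)$ belong to $\B$, so all these errors satisfy $N[\,\cdot\,]_N\to0$. This proves \eqref{rem}.
\end{proof}

\subsection{Application to random data}
For a sequence $x$, put $\|x\|_N=\big(N^{-d}\sum_{n\in I_N}|x_n|^2\big)^{1/2}$. Proposition \ref{para} for type I with $\sigma=s-d/2$ gives the following.

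\begin{cor}\label{mean}
If $\sup_N\|(X_n)\|_N<\infty$ and $u\in C(\R;L^2)\cap L^2_{\rm loc}(\R;C(\T^d))$, then, for every $t$,
\[\sup_NN\|(Y_n(t)-X_n)\|_N<\infty,\qquad\lim_{J\to\infty}\limsup_{N\to\infty}N\|r^J\|_N=0 .\]
\end{cor}
In the setting of Theorem \ref{A}, the hypotheses hold almost surely by the strong law of large numbers and Proposition \ref{global}.

For heavy tails we need pointwise bounds. Given numbers $Z_n\ge|X_n|$, define the envelope
\begin{equation}\label{rho}
\rho_n=\sup_{j\in\Z^d}\jb{n-j}^{-\gamma}(1+Z_j+Z_{-j}),\qquad w_n=\jb n^{-s}\rho_n .
\end{equation}

\begin{lemm}\label{env}
Let $\gamma>1$, $s>d+2\gamma$ and $Z_n\lesssim\jb n^\gamma$. Then $\gamma$ and $w$ define a pair of type II with $\B\subset\A$. Every datum in $\B$ has a global solution in $C(\R;\A)$. For $a_n(0)=c_nX_n$ and every $t$,
\begin{equation}\label{point}
|Y_n(t)-X_n|\lesssim\frac{\rho_n}{\jb n},\qquad\lim_{J\to\infty}\limsup_{|n|\to\infty}\frac{|n|\,|r_n^J|}{\rho_n}=0 .
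\end{equation}
\end{lemm}
\begin{proof}
The sequence $\rho$ is even, $1\le\rho_n\lesssim\jb n^\gamma$, and
\begin{equation}\label{slow}
\rho_{n-l}\lesssim\jb l^\gamma\rho_n\qquad\text{for all }n,l.
\end{equation}
This gives \eqref{adm}. Choose $\sigma_0$ with $\gamma+d/2<\sigma_0<s-\gamma-d/2$. Then $\B\subset H^{\sigma_0}\subset\A$ and $\sigma_0>1$. For $d\le3$, equation \eqref{nlw} is globally well-posed in $H^{\sigma_0}\times H^{\sigma_0-1}$; see \cite{Tz17}. Now apply Proposition \ref{para}.
\end{proof}

In the rest of this subsection, the $X_n$ are independent copies of $X$, with $\E|X|^\alpha<\infty$, $0<\alpha\le d$ and $s>d+2d/\alpha$. We take $Z_n=|X_n|$ and $d/\alpha<\gamma<(s-d)/2$. By the Borel--Cantelli lemma, Lemma \ref{env} applies almost surely. For $n\ne0$, let $\rho_n^*$ be defined as $\rho_n$, but with the single number $Z_n$ replaced by $0$. Then $\rho_n^*$ is independent of $X_n$, and
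\begin{equation}\label{star}
\rho_n\le\rho_n^*+|X_n|,\qquad|X_j|\le\jb{n-j}^\gamma\rho^*_n\quad(j\ne n).
\end{equation}

\begin{lemm}\label{good}
For every $\varepsilon>0$ there is $R$ with the following property. Let $\Gamma_N\subset\Z^d\setminus\{0\}$ be finite sets and let $A_n\in\sigma(X_n)$ be events with $L_N=\sum_{n\in\Gamma_N}\PP(A_n)\to\infty$. Call $n$ \emph{good} if $A_n$ occurs and $\rho_n^*\le R$. Then $\Gamma_N$ contains at least $2L_N/3$ good indices, with probability at least $1-4\varepsilon-o(1)$.
\end{lemm}
\begin{proof}
The sequence $\rho_n'=\sup_j\jb{n-j}^{-\gamma}Z_j$ is stationary and finite, and $\rho_n^*\le1+\rho_n'+\rho_{-n}'$. So we can choose $R$ with $\PP(\rho^*_n>R)\le\varepsilon$ for all $n$. The number of $n\in\Gamma_N$ for which $A_n$ occurs has mean $L_N$ and variance at most $L_N$. The number of those which are not good has mean at most $\varepsilon L_N$. So it exceeds $L_N/4$ with probability at most $4\varepsilon$.
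\end{proof}

\section{Square integrable coefficients}
In this section $d\in\{2,3\}$, and $X,X'$ are independent variables with the common law of $X_n$, $n\in\Z^d_+$.

\subsection{Lemmas}
We begin with the injectivity of the light ray transform. The argument by analyticity in the time frequency is classical in inverse problems; see \cite{Ste}.

\begin{lemm}\label{ray}
Let $u\in C(\R;L^2)\cap L^2_{\rm loc}(\R;C(\T^d))$ solve \eqref{duh}, with $a_n(0)\neq0$ for some $n\ne0$. Let $t\neq0$. Then $M_0(t)\ne0$, and there is $k\neq0$ such that $M_k(t,\cdot)$ does not vanish identically on $\Omega$.
\end{lemm}
\begin{proof}
Let $I$ be the interval between $0$ and $t$. The number $M_0(t)$ does not depend on $\omega$. It is a nonzero multiple of $\int_I\int_{\T^d}u^2$, which is positive.

Suppose that $M_k(t,\cdot)=0$ on $\Omega$ for every $k\ne0$. Since $d\geq2$, the values $k\cdot\omega$, $\omega\in\Omega$, fill a nontrivial interval. So the entire function $\zeta\mapsto\int_I\widehat{u^2}(\tau,k)e^{i\tau\zeta}d\tau$ vanishes, and $\widehat{u^2}(\tau,k)=0$ for almost every $\tau\in I$. For almost every $\tau\in I$, the function $u(\tau)$ is then continuous with constant square, so it is constant. Hence $\hat u(\cdot,n)=0$ on $I$ for all $n\neq0$. This gives $a_n(0)=0$, a contradiction.
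\end{proof}

The next lemma uses the linear oscillation only. It does not assume that $X$ is centered.

\begin{lemm}\label{rot}
Let $X_n$, $n\in\Z^d_+$, be i.i.d.\ with a law that is not rotation invariant. Let $t\neq0$ and assume that $\|(Y_n(t)-X_n)\|_N\to0$ almost surely. Then $\mu_t\perp\mu$.
\end{lemm}
\begin{proof}
Take $f$ and $\nu$ from Lemma \ref{stein}(1). Write $\mathrm{Av}_N$ for the average over $n\in\Z^d_+$ with $|n|\le N$. Almost surely, $\mathrm{Av}_Nf(a_n(0)/c_n)\to\E f(X)$. On the other hand, since $f$ is bounded and Lipschitz, almost surely
\[\mathrm{Av}_Nf(a_n(t)/c_n)=\mathrm{Av}_N\big(e^{-i\nu t\lambda_n}f(Y_n(t))\big)=\E f(X)\,\mathrm{Av}_Ne^{-i\nu t\lambda_n}+o(1).\]
So it suffices to show that $\mathrm{Av}_Ne^{-i\nu t\lambda_n}$ does not tend to $1$. If it did, then $\mathrm{Av}_N|e^{i\nu t\lambda_n}-1|^2\to0$, and therefore $\mathrm{Av}_N|e^{i\nu t(\lambda_{n+e_1}-\lambda_n)}-1|^2\to0$. But this last average converges to the mean of $|e^{i\nu t\,\omega\cdot e_1}-1|^2$ over $\Omega$, which is positive.
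\end{proof}

\subsection{The separating statistic}
From now on in this section we assume the hypotheses of Theorem \ref{A}. Let $G:\C^2\to\C$ be a $C^2$ function which is bounded together with its first two derivatives and satisfies $\E G(X,X')=0$. For $k\neq0$ and $\chi\in C_c(\Omega)$, define
\[T_j^{k,\chi}(y)=\frac1{\log N_j}\sum_{0<|n|\le N_j}\frac{\chi(\omega_n)}{|n|^{d-1}}\,G(y_n,y_{n+k}).\]
For $p\in\R$ and $q\in\C$, define the real-linear form
\[\Theta(p,q)=\E\big[D_1G(X,X')(-ipX-i\bar qX')+D_2G(X,X')(-ipX'-iqX)\big].\]

\begin{prop}\label{stat}
Almost surely, $T_j^{k,\chi}((X_n))\to0$ and, for all $t\in\R$,
\[T_j^{k,\chi}(Y(t))\longrightarrow\int_\Omega\chi(\omega)\,\Theta\big(M_0(t),M_k(t,\omega)\big)\,d\omega .\]
\end{prop}
\begin{proof}
Fix $l$. For all but finitely many $n$ with $\omega_n\in\operatorname{supp}\chi$, the indices $n+k$, $n-l$ and $n+k-l$ belong to $\Z^d_+$. Finitely many terms do not affect the limits. So the first claim follows from Lemma \ref{lln}. That lemma also applies to the countably many families
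\begin{equation}\label{fam}
D_1G(X_n,X_{n+k})(\zeta X_{n-l}),\qquad D_2G(X_n,X_{n+k})(\zeta X_{n+k-l}),\qquad l\in\Z^d,\ \zeta\in\{1,i\}.
\end{equation}
We fix a sample for which these conclusions and Corollary \ref{mean} hold. The exceptional set does not depend on $t$.

Put $\delta_n=Y_n(t)-X_n$. By Taylor's formula,
\[G(Y_n,Y_{n+k})=G(X_n,X_{n+k})+DG(X_n,X_{n+k})(\delta_n,\delta_{n+k})+O(|\delta_n|^2+|\delta_{n+k}|^2).\]
By Corollary \ref{mean}, $\sum_{n\in I_N}|n|^{1-d}|\delta_n|^2\lesssim N^{-1}$. So the quadratic term contributes $O(1/\log N_j)$.

In the linear term we insert \eqref{exp}. By the Cauchy--Schwarz inequality,
\[\sum_{n\in I_N\setminus\{0\}}|n|^{1-d}|r_n^J|\lesssim N\|r^J\|_N .\]
There are $O(\log N_j)$ dyadic shells. So, as $j\to\infty$, the remainders contribute at most $C\limsup_NN\|r^J\|_N$, with $C$ independent of $J$. Next, we replace $|n+k|^{-1}M_l^J(t,\omega_{n+k})$ by $|n|^{-1}M_l^J(t,\omega_n)$. The difference is $O(|n|^{-2})$, so this costs $O(1/N)$ on $I_N$.

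We are left with finitely many sums of the type in Lemma \ref{lln}. In them, $\xi_n$ is one of the families \eqref{fam}, and $\psi$ is, up to sign, the real or imaginary part of $M_l^J(t,\cdot)$. The $X_n$ are centered. So the first family has mean zero unless $l\in\{0,-k\}$, and the second has mean zero unless $l\in\{0,k\}$. Since $M_0^J$ is real and $M^J_{-k}=\overline{M_k^J}$, these sums converge to $\int\chi\,\Theta(M_0^J,M_k^J)\,d\omega$. It remains to let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix a countable set $\mathcal X\subset C_c(\Omega)$ such that no nonzero continuous function on $\Omega$ is orthogonal to all of $\mathcal X$. For the function $G$ chosen below, put
\[\Sigma=\{y;\ T_j^{k,\chi}(y)\to0\text{ for all }k\neq0\text{ and }\chi\in\mathcal X\}.\]
Membership in $\Sigma$ depends only on $(y_n)_{n\in\Z^d_+}$, and $(X_n)\in\Sigma$ almost surely. Since $X$ is not almost surely zero, Lemma \ref{ray} applies almost surely.

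\emph{Case 1: the law of $X$ is not rotation invariant.} Take $f$ and $\nu$ from Lemma \ref{stein}(1), and let $G(x,y)=f(x)-\E f(X)$. Since $Df(x)(-ix)=-i\nu f(x)$ and $X'$ is centered,
\[\Theta(p,q)=-i\nu p\,\E f(X).\]
By Proposition \ref{stat} and Lemma \ref{ray}, almost surely $Y(t)\notin\Sigma$ for all $t\ne0$. Also $\mu_t\perp\mu$ by Lemma \ref{rot}.

\emph{Case 2: the law of $X$ is rotation invariant.} Take $\beta,\beta'$ from Lemma \ref{stein}(2). Let $f_\beta(x)=xe^{-\beta|x|^2}$ and $G(x,y)=\overline{f_\beta(x)}f_{\beta'}(y)$. Rotation invariance gives
\[\E f_\beta(X)=0,\qquad\E[Df_\beta(X)\zeta]=A(\beta)\zeta\quad(\zeta\in\C),\qquad\E[\bar Xf_\beta(X)]=B(\beta).\]
The terms of $\Theta$ containing $p$ therefore vanish, and
\[\Theta(p,q)=iq\big(A(\beta)B(\beta')-A(\beta')B(\beta)\big).\]
The bracket is nonzero. By Proposition \ref{stat} and Lemma \ref{ray}, again almost surely $Y(t)\notin\Sigma$ for all $t\neq0$. The family $(e^{it\lambda_n}X_n)_{n\in\Z^d_+}$ has the same law as $(X_n)_{n\in\Z^d_+}$. So the set
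\[\Sigma_t=\{a;\ (e^{it\lambda_n}a_n/c_n)_n\in\Sigma\}\]
has full $\mu$-measure and zero $\mu_t$-measure.

In both cases $\mu_t^{\rm lin}(\Sigma_t)=1$ and $\mu_t(\Sigma_t)=0$, which completes the proof.
\end{proof}

\section{Heavy-tailed coefficients}
When $\E|X|^d=\infty$, infinitely many coefficients are much larger than $|n|$. By \eqref{exp}, each of them makes a neighbor large. We prove this in all dimensions, since we also need it for $d=1$. On the circle Lemma \ref{ray} is not available, and we use the following substitute.

\begin{lemm}\label{ray1}
Let $d=1$ and $t\neq0$. Let the $X_n$ be independent with densities, and let $a(0)\in H^1$ almost surely. Then there is $k\neq0$ such that $M_k(t,1)\neq0$ almost surely.
\end{lemm}
\begin{proof}
The equation is globally well-posed in $H^1(\T)\times L^2(\T)$, and its nonlinearity is a polynomial on the algebra $H^1(\T)$. So $M_k(t,1)$ is a real analytic function of $a(0)\in H^1$. For the datum $a_n(0)=\varepsilon1_{\{n=j\}}$ with $j\geq1$, we have $u=\varepsilon\cos(jx-\lambda_j\tau)+O(\varepsilon^3)$. Hence
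\[M_{2j}(t,1)=\frac38\varepsilon^2\int_0^te^{2i(j-\lambda_j)\tau}d\tau+O(\varepsilon^4).\]
The integral is nonzero if $|t|(\lambda_j-j)<\pi$, which holds for large $j$. Fix such a $j$ and let $k=2j$.

Let $V_N$ be the space of sequences supported in $|n|\le N$. Condition on $(X_n)_{|n|>N}$. A nonzero analytic function on $V_N$ vanishes only on a Lebesgue null set. So, almost surely on the event $\{M_k(t,1)=0\}$, the function $M_k(t,1)$ vanishes on $a(0)+V_N$ for every $N$. The union of these sets is dense in $H^1$, and the function is continuous and not identically zero. Hence the event has probability zero.
\end{proof}

\begin{prop}\label{spike}
Let $d\in\{1,2,3\}$ and let the $X_n$ be independent copies of $X$. Assume that $\E|X|^d=\infty$, that $\E|X|^\alpha<\infty$ for some $\alpha\in(0,d]$, and that $s>d+2d/\alpha$. If $d=1$, assume also that $X$ has a density. Then $\mu_t\perp\mu$ for every $t\neq0$.
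\end{prop}
\begin{proof}
By Lemmas \ref{ray} and \ref{ray1}, countably many events of the form
\[E=\{|M_k(t,\omega)|\ge\kappa\text{ for all }\omega\in O\}\]
cover a set of full probability. Here $k\neq0$, $\kappa>0$, and $O$ is an open spherical cap if $d\geq2$, while $O=\{1\}$ if $d=1$. We fix such an event and verify \eqref{crit}.

Let $\Gamma_r=\{n\ne0;\ \omega_n\in O,\ |n|<r\}$ and $V(r)=\#\Gamma_r$. Then $V(r)\simeq r^d$ for large $r$, so $V(2r)\le C_O(V(r)+1)$ for all $r$. For $K>0$, put
\[L_N(K)=\sum_{n\in\Gamma_N}\PP(|X|>K|n|)=\E\,V\big(N\wedge(|X|/K)\big).\]
Then $L_N(K)\to\infty$, because $\E|X|^d=\infty$. Also $L_N(K/2)\le C_O(L_N(K)+1)$.

Fix $\varepsilon>0$ and take $R$ from Lemma \ref{good}. Choose $K$ so large that
\[\kappa K\ge8\jb k^\gamma R,\qquad C_O\,\PP(|X|>\kappa K/4)\le\varepsilon .\]
Write $L_N=L_N(K)$ and define
\[T_N(y)=\#\{n\in\Gamma_N;\ |y_n|>K|n|/2,\ |y_{n+k}|>\kappa K/4\}.\]
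By independence, $\E T_N((X_n))\le\varepsilon(L_N+1)$. Therefore
\begin{equation}\label{null}
\PP\big(T_N((X_n))\ge L_N/2\big)\le2\varepsilon+o(1).
\end{equation}

Now apply Lemma \ref{good} with $A_n=\{|X_n|>K|n|\}$. We claim that, on $E$, all but finitely many good $n$ with $\omega_n\in O$ are counted by $T_N(Y(t))$. For a large good $n$, \eqref{star} and \eqref{slow} give $\rho_n\le2|X_n|$ and $\rho_{n+k}\le C_k|X_n|$. So $|Y_n(t)|\ge|X_n|/2$ by \eqref{point}. Choose $J$, depending on the sample, such that
\[\sup_\omega|M^J_k-M_k|\le\frac\kappa8,\qquad\limsup_{|n|\to\infty}\frac{|n||r_n^J|}{\rho_n}\le\frac{\kappa}{8C_k}.\]
Consider \eqref{exp} at the index $n+k$. By \eqref{star}, $|X_{n+k}|\le\jb k^\gamma R$, and the terms of the sum with $l\neq k$ are $O(1/|n|)$. The term $l=k$ contains $X_n$. Hence
\[|Y_{n+k}(t)|\ge\Big(\frac{3\kappa}4-o(1)\Big)\frac{|X_n|}{|n|}-\jb k^\gamma R-o(1)>\frac{\kappa K}4\]
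for large good $n$. This proves the claim, and so
\[\PP\big(E\cap\{T_N(Y(t))<L_N/2\}\big)\le4\varepsilon+o(1).\]
The count $T_N$ depends only on moduli, and $|Y_n(t)|=|a_n(t)|/c_n$. Together with \eqref{null}, this gives \eqref{crit} for $a(0)$ and $a(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\E|X|^2=\infty$, then $\E|X|^d=\infty$ and Proposition \ref{spike} applies. If $X$ is square integrable and centered, Theorem \ref{A} applies. If it is square integrable and not centered, then its law is not rotation invariant. In that case the hypotheses of Corollary \ref{mean} hold by the strong law and Lemma \ref{env}, and we conclude by Lemma \ref{rot}.
\end{proof}

\section{Gaussian mixtures on the circle}
In this section $d=1$ and $X_n=\sqrt{S_n}\,g_n$, where the $S_n$ and $g_n$ are independent copies of $S$ and $g$. Since $\E|g|^{\pm1}<\infty$, we have $\E|X|^{\pm1}<\infty$ if and only if $\E S^{\pm1/2}<\infty$. The law of $X$ has a radially nonincreasing density. If $\E|X|=\infty$, Theorem \ref{C} follows from Proposition \ref{spike}. We therefore assume that $\E|X|<\infty$. Since $s>3$, we can fix $\gamma$ with $1<\gamma<(s-1)/2$.

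\subsection{Quasi-invariance}
Ramer's theorem was applied to Hamiltonian flows in \cite{Tz15}. Here we apply it after conditioning on the variances, the device used in \cite{Nag} for subordinate noises. The conditional Cameron--Martin space then has irregular weights, which the envelope \eqref{rho} is designed to absorb.

\begin{proof}[Proof of Theorem \ref{C}\textup{(1)}]
Let $W=H^1$ and let $\Phi_t$ be the flow of \eqref{nlw} on $W$, in the variables $a$. For almost every sequence $(S_n)$, the conditional law of $a(0)$ is a Gaussian measure $\mathfrak g$ on $W$. Its Cameron--Martin space $H$ has, up to a constant factor, the norm
\[\|h\|_H^2=\sum_n\frac{|h_n|^2}{c_n^2S_n}.\]
The rotations $e^{it\Lambda}$ preserve $H$ and $\mathfrak g$. So it suffices to show that $e^{it\Lambda}\Phi_t=I+K_t$ sends $\mathfrak g$ to an equivalent measure, for almost every $(S_n)$. Integration over $(S_n)$ then shows that $\mu_t$ and $\mu$ have the same null sets.

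\emph{Step 1: a set of full measure.} For $a\in W$, let $Z_n(a)=\sqrt{S_n}+|a_n|/c_n$, and define $\rho_n(a)$ by \eqref{rho}. Put
\[W_0=\Big\{a\in W;\ \sup_n\frac{Z_n(a)}{\jb n^{\gamma}}<\infty,\quad\sum_n\frac{\rho_n(a)^2}{\jb n^2S_n}<\infty\Big\}.\]
Since $Z_n(a+h)\le(1+\|h\|_H)Z_n(a)$, the set $W_0$ is invariant under translations by $H$. It is also invariant under $e^{it\Lambda}$.

We claim that $a(0)\in W_0$ almost surely. The first condition follows from the Borel--Cantelli lemma. For the second, we bound the supremum in \eqref{rho} by a sum:
\[\sum_n\frac{\rho_n^2}{\jb n^2S_n}\le3\sum_{n,l}\frac{1}{\jb n^2\jb l^{2\gamma}}\cdot\frac{1+Z_{n-l}^2+Z_{l-n}^2}{S_n}.\]
Each of $S_n^{-1/2}$, $Z_{n-l}S_n^{-1/2}$ and $Z_{l-n}S_n^{-1/2}$ has the law of one of the three variables
\[S^{-1/2},\qquad1+|g|,\qquad(1+|g|)(S'/S)^{1/2},\]
where $S'$ is an independent copy of $S$. All three are integrable by assumption. We have $\sum_n1\wedge(x^2/\jb n^2)\lesssim x$ for $x>0$. So, for each of these variables $\zeta$,
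\[\sum_{n,l}\E\Big[1\wedge\frac{\zeta^2}{\jb n^2\jb l^{2\gamma}}\Big]\lesssim\E\zeta\sum_l\jb l^{-\gamma}<\infty .\]
Hence the double series converges almost surely. By Fubini's theorem, $\mathfrak g(W_0)=1$ for almost every $(S_n)$. We fix such a sequence.

\emph{Step 2: smoothness of $K_t$.} Fix $a\in W_0$. Let $\B$ be the space of type II with the weight $w_n=\jb n^{-s}\rho_n(a)$. By Lemmas \ref{env} and \ref{tame}, it is an algebra. It contains $a$, and $H\subset\B$ continuously.

Let $\mathcal Y$ be the Banach space of bounded paths $b$ from the interval between $0$ and $t$ into $\B$, with continuous coordinates. Write \eqref{duh} as $b=a(0)+\mathcal N(b)$. Then $\Lambda\mathcal N$ is a continuous polynomial map from $\mathcal Y$ to $\mathcal Y$. The derivative $D\mathcal N(b)$ is a Volterra operator, so $I-D\mathcal N(b)$ is inverted by its Neumann series. By Lemma \ref{env} and \eqref{gain}, every datum in $\B$ has a solution in $\mathcal Y$, and it is unique. By the implicit function theorem, this solution depends smoothly on the datum. Thus $\Lambda K_t:\B\to\B$ is $C^1$.

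By the definition of $W_0$, the space $\Lambda^{-1}\B$ embeds continuously in $H$. Moreover, let $Q:H\to\B$ be bounded and real-linear, and let $(h_j)$ be an orthonormal basis of $H$. The real and imaginary parts of $h\mapsto(Qh)_n$ are functionals of norm at most $\|Q\|w_n$. Therefore
\[\sum_j\|\Lambda^{-1}Qh_j\|_H^2\le2\|Q\|^2\sum_n\frac{w_n^2}{\lambda_n^2c_n^2S_n}\lesssim\|Q\|^2\sum_n\frac{\rho_n(a)^2}{\jb n^2S_n}.\]
It follows that $h\mapsto K_t(a+h)$ maps $H$ to $H$ and is differentiable, with a derivative that is continuous in the Hilbert--Schmidt norm.

\emph{Step 3: conclusion.} The inverse of $I+K_t$ is $\Phi_{-t}e^{-it\Lambda}=I+e^{it\Lambda}K_{-t}e^{-it\Lambda}$. By Step 2, both maps move each point of $W_0$ by an element of $H$ and are differentiable along $H$. So $I+K_t$ is a bijection of $W_0$, and $I_H+DK_t(a)$ is invertible for $a\in W_0$ by the chain rule. The complement of $W_0$ is also invariant under translations by $H$. Thus $K=1_{W_0}K_t$ satisfies all the hypotheses of Theorem \ref{kus}, which completes the proof.
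\end{proof}

\subsection{Singularity caused by small coefficients}
When $\E|X|^{-1}=\infty$, infinitely many coefficients are much smaller than $1/|n|$. After the evolution, they are essentially determined by their neighbors.

\begin{proof}[Proof of Theorem \ref{C}\textup{(2)}]
It remains to treat the case $\E|X|<\infty$ and $\E|X|^{-1}=\infty$. The law of $(X_n)$ is invariant under the rotations $e^{it\lambda_n}$. So it suffices to separate the laws of $(X_n)$ and $Y(t)$. By Lemma \ref{ray1}, we may verify \eqref{crit} on an event $E=\{|M_k(t,1)|>\kappa\}$ with $k\neq0$ and $\kappa>0$.

Let $\psi(r)=\PP(|X|\le r)$. Since the density of $X$ is radially nonincreasing,
\begin{equation}\label{ball}
\PP(|X-z|\le r)\le\psi(r),\qquad\PP(|X-z|\le r)\le\frac{4r^2}{|z|^2}\,\psi\Big(\frac{|z|}2\Big)\quad\text{if }r\le\frac{|z|}2 .
\end{equation}
For $\eta>0$, put
\[L_N(\eta)=\sum_{n=1}^N\psi(\eta/n)=\E\big[N\wedge\lfloor\eta/|X|\rfloor\big].\]
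Then $L_N(\eta)\to\infty$, and $L_N(x\eta)\le x(L_N(\eta)+1)$ for $x\ge1$. Choose $\delta>0$ with $\psi(\delta/\kappa)\le1/16$. Let $\eta=\delta/64$ and $L_N=L_N(\eta)$.

Let $\mathcal Q$ be the countable set of finitely supported sequences $q=(q_l)_{l\neq0}$ with entries in $\mathbb Q+i\mathbb Q$ and $|q_k|\ge\kappa$. For $q\in\mathcal Q$, define
\[T_N^q(y)=\#\Big\{1\le n\le N;\ \Big|y_n+\frac in\sum_{l\neq0}q_ly_{n-l}\Big|\le\frac{2\eta}n\Big\}.\]

We first estimate $T_N^q((X_n))$. The variable $|\sum_{l\ne0}q_lX_{n-l}|$ is independent of $X_n$, and its law is that of a variable $\zeta$ which does not depend on $n$. The first bound in \eqref{ball}, applied to $X_{n-k}$, gives $\PP(\zeta\le\delta)\le1/16$. We use the first bound in \eqref{ball} when $\zeta\le\delta$ and the second when $\zeta>\delta$. This yields
\[\E T_N^q((X_n))\le\frac{L_N(2\eta)}{16}+\E\Big[1_{\{\zeta>\delta\}}\frac{16\eta^2}{\zeta^2}L_N(\zeta/2)\Big]\le\Big(\frac18+\frac{8\eta}\delta\Big)(L_N+1)=\frac{L_N+1}4 .\]
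The count is a sum of indicators with a finite range of dependence, so its variance is $O(L_N)$. Hence
\begin{equation}\label{null2}
\PP\big(T_N^q((X_n))\ge L_N/2\big)\longrightarrow0\qquad\text{for each }q\in\mathcal Q .
\end{equation}

Now fix $\varepsilon>0$, and apply Lemma \ref{good} with $\Gamma_N=\{1,\dots,N\}$ and $A_n=\{|X_n|\le\eta/n\}$. On $E$, choose $J$ and then $q\in\mathcal Q$, measurably in the sample, such that
\[|M_k^J(t,1)|>\kappa,\qquad\limsup_{|n|\to\infty}\frac{|n||r_n^J|}{\rho_n}\le\frac\eta{4(R+1)},\qquad R\sum_{l\neq0}\jb l^\gamma|q_l-M_l^J(t,1)|\le\frac\eta4 .\]
Let $n$ be large and good. By \eqref{star}, $\rho_n\le R+1$ and $|X_{n-l}|\le\jb l^\gamma R$ for $l\neq0$. By \eqref{point} and \eqref{slow}, $Y_{n-l}(t)=X_{n-l}+O(1/n)$ for each fixed $l$. The term $l=0$ of the sum in \eqref{exp} contributes $O(n^{-2})$. So \eqref{exp} gives
\[n\,\Big|Y_n(t)+\frac in\sum_{l\ne0}q_lY_{n-l}(t)\Big|\le\eta+\frac\eta4+\frac\eta4+o(1).\]
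Thus all but finitely many good indices are counted by $T_N^q(Y(t))$.

Finally, choose a finite set $\mathcal Q_0\subset\mathcal Q$ with $\PP(E\cap\{q\notin\mathcal Q_0\})\le\varepsilon$, and let
\[D_N=\Big\{y;\ \max_{q'\in\mathcal Q_0}T_N^{q'}(y)\ge L_N/2\Big\}.\]
By \eqref{null2}, $\PP((X_n)\in D_N)\to0$. By Lemma \ref{good}, $\PP(E\cap\{Y(t)\notin D_N\})\le5\varepsilon+o(1)$. This verifies \eqref{crit}.
\end{proof}

\section{Appendix}
\subsection{Global solutions for square integrable coefficients}
The construction below is that of Burq and Tzvetkov \cite{BT}. We check that it needs only a finite variance and that it gives the integrability used in Corollary \ref{mean}.

\begin{prop}\label{global}
Under the hypotheses of Theorem \ref{A}, let $z$ be the linear solution. Almost surely, \eqref{nlw} has a unique global solution $u=z+v$ with $(v,\partial_tv)\in C(\R;H^1\times L^2)$. It satisfies $u\in C(\R;L^2)\cap L^2_{\rm loc}(\R;C(\T^d))$.
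\end{prop}
\begin{proof}
Fix $0<\varepsilon<(s-d/2)\wedge\frac12$ and a bounded time interval. Apart from its zero mode, $z$ is a sum over $n\in\Z^d_+$ of independent centered terms. By symmetrization and the inequalities of Khintchine and Minkowski, for $2\le p<\infty$,
\[\E\big\|\jb\nabla^\varepsilon(z-\hat z(0))\big\|_{L^p_{t,x}}\lesssim\E\Big(\sum_{n\ne0}\jb n^{2\varepsilon-2s}|X_n|^2\Big)^{1/2}<\infty .\]
So, almost surely, $z\in C_tL^2\cap L^p_tW^{\varepsilon,p}\cap L^p_tC_x$ for all $p<\infty$.

Since $H^1\subset L^6$, a contraction argument gives a unique local solution $v$ with zero data. Its energy
\[\mathcal E=\int_{\T^d}\tfrac12\big(|\partial_tv|^2+|\nabla v|^2+mv^2\big)+\tfrac14v^4\]
satisfies
\[|\mathcal E'|\lesssim\mathcal E^{1/2}\|(v+z)^3-v^3\|_{L^2}\lesssim\mathcal E^{1/2}\|z\|_{L^6}^3+\mathcal E\|z\|_{L^\infty}.\]
By Gronwall's inequality, $v$ is global.

For the last claim, we regard functions on $\T^2$ as functions on $\T^3$. We use the following Strichartz estimate. If $(\partial_t^2-\Delta)v=f$ with zero data, then
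\[\|v\|_{L^q_tL^p_x}\lesssim\|f\|_{L^1_tL^2_x},\qquad\frac1q+\frac3p=\frac12,\quad6\le p<\infty .\]
See \cite{KT} for $\R^3$. On bounded time intervals it transfers to $\T^3$ by finite speed of propagation. We apply it with $f=-u^3-mv\in L^1L^2$ and obtain $u\in L^4L^{12}$. Since $H^1\subset W^{\varepsilon,3}$, the fractional Leibniz rule gives
\[\|u^3\|_{L^1H^\varepsilon}\lesssim\|u\|_{L^4L^{12}}^2\|u\|_{L^2W^{\varepsilon,3}}<\infty .\]
Applying the estimate to $\jb\nabla^\varepsilon v$ with $p>3/\varepsilon$, we get $v\in L^qW^{\varepsilon,p}\subset L^q_tC_x$ for some $q>2$.
\end{proof}

\end{document}
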